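\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\parskip=\medskipamount
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sph}{\mathbb S}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Proof}{\noindent{\em Proof: }}
\newcommand{\QED}{\hfill$\Box$\par}

\begin{document}
\title{\bf CONTACT STRUCTURES ON COMPACT QUOTIENTS OF LIE GROUPS AND DIVISION ALGEBRAS}
\author{Claude}
\date{Autonomous unpublished manuscript}
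\maketitle

\begin{abstract}
We describe the compact locally homogeneous contact manifolds $\Gamma\backslash G/H$, with $H$ compact, in every dimension. The Reeb flow is periodic, or it is the geodesic flow of a locally symmetric space of rank one, or it is linear on a family of tori. In all cases the closed Reeb orbits are dense. We then show that, apart from $\f{su}(2)$ and $\f{sl}(2,\R)$, the contact Lie algebras whose groups have a uniform lattice are governed by the division algebras over $\Q$. In particular, their Levi factors are exactly the algebras $\f{sl}(n,\R)^a\oplus\f{sl}(n,\C)^b\oplus\f{sl}(n/2,\HH)^c$. The same list is obtained for exact locally conformal symplectic structures.
\end{abstract}

\begin{quote}
{\it Mathematics Subject Classification} (2020): 53D10, 53D17, 22E40, 11S90, 16K20.

{\it Key words and phrases}: Jacobi structures, contact Lie groups, locally conformal symplectic structures, lattices, Reeb flows, prehomogeneous vector spaces, division algebras.
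\end{quote}

\section{Introduction}

A left invariant Jacobi structure of maximal rank on a Lie group is a contact form in odd dimension and a locally conformal symplectic (l.c.s.) structure in even dimension. Iglesias and Marrero \cite{IM} used these structures to construct generalized Lie bialgebras, and they determined the compact groups which carry them. In dimension at least three, a compact contact Lie algebra is $\f{su}(2)$ and a compact l.c.s. Lie algebra is abelian or $\f u(2)$.

An invariant structure on $G$ gives a structure on a compact manifold as soon as $G$ has a uniform lattice. It is therefore natural to ask the same question for all groups with a compact quotient. In the symplectic case such a group is solvable, by a theorem of Chu \cite{Chu}. In the contact case, Boothby and Wang \cite{BW} proved that a semisimple contact Lie algebra is $\f{su}(2)$ or $\f{sl}(2,\R)$, and that a compact homogeneous contact manifold is a circle bundle over a flag manifold. Diatta \cite{Di} extended the first result to groups with a bi-invariant semi-Riemannian metric. Dimension three is treated in \cite{Pe}, and Diatta and Foreman \cite{DF} classified the five-dimensional contact groups with a uniform lattice. Massot, Niederkr\"uger and Wendl \cite{MNW} built solvable examples in all odd dimensions from number fields. For recent work on contact solvmanifolds and on unimodular contact Lie algebras, see \cite{AG,Ga}. To our knowledge, there is no previous structure theorem for arbitrary groups and dimensions.

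The purpose of this paper is to give one. Our first result concerns any compact quotient $\Gamma\backslash G/H$, with $H$ compact, of a homogeneous contact manifold. Its Reeb flow is periodic, or is a geodesic flow of rank one, or is linear on the tori defined by an abelian ideal (Theorem \ref{trichotomy}). Consequently, the closed Reeb orbits are dense, and the Weinstein conjecture holds for all these contact forms.

The main result is for $H$ trivial (Theorem \ref{main}). Leave aside $\f{su}(2)$ and $\f{sl}(2,\R)$. Then the ideal generated by the Reeb vector can be identified with a semisimple associative algebra $\mathcal A$, the Levi factor is $[\mathcal A,\mathcal A]$, and the contact forms correspond to the invertible elements of $\mathcal A$. The algebras which occur are exactly $D\otimes_\Q\R$, for $D$ a finite-dimensional division algebra over $\Q$, and $\C^b\oplus\HH^c$. The case $D=\Q$ is the construction of Boothby and Wang, and number fields account for the examples in \cite{MNW}. It follows that the possible Levi factors are precisely
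\begin{equation}\label{list}
\f{sl}(n,\R)^a\oplus\f{sl}(n,\C)^b\oplus\f{sl}(n/2,\HH)^c,\qquad n\geq1,\quad a,b,c\geq0,
\end{equation}
with $c=0$ if $n$ is odd.

The relation between coadjoint orbits and orbits in the dual of an abelian ideal is classical \cite{Ra}. Here it leads to prehomogeneous modules on which a semisimple group acts with finite generic stabilizer. These modules have not been classified, and they include orthogonal and symplectic groups of every rank \cite{BGM}. The main step of the paper is to classify those which are compatible with a uniform lattice.

In Section 2, we collect the results that we quote. In Section 3, we prove the theorem on Reeb flows. In Section 4, we classify the modules just mentioned, and Section 5 contains the examples. In Section 6, we prove the main theorem and its analogue for exact l.c.s. structures. Two Appendixes contain an inspection of the small representations of simple Lie algebras and two elementary lemmas.

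{\bf Notation:} If a Lie algebra $\f g$ acts on a vector space and $x$ is a vector, $\f g_x$ is its stabilizer and $\f gx$ is the tangent space to its orbit. A subscript $\C$ denotes complexification, and $\Sph(V)$ is the sphere of rays of a real vector space $V$. If $L\subset GL(V)$ is a connected reductive real algebraic group, we write
\begin{equation}\label{dec}
\f l=\f s_{nc}\oplus\f a\oplus\f k .
\end{equation}
Here $\f s_{nc}$ is the sum of the noncompact simple ideals, $\f a$ is the split part of the center, and $\f k$ is the Lie algebra of the largest compact connected normal subgroup. The corresponding connected Lie groups are $S_{nc}$, $A$ and $K$.

\section{Invariant contact forms and uniform lattices}

\subsection{Invariant contact forms}

Let $G$ be a connected Lie group and $H$ a compact subgroup whose Lie algebra $\f h$ contains no nonzero ideal of $\f g$. An invariant 1-form on $G/H$ is an $H$-invariant element $\eta\in\f g^*$ which vanishes on $\f h$. The kernel of $d\eta$ is the coadjoint stabilizer $\f g_\eta$. Thus $\eta$ is a contact form if and only if
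\begin{equation}\label{contact}
\f g_\eta=\f h\oplus\R\xi,\qquad\eta(\xi)=1,
\end{equation}
for some $\xi\in\f g$. For any such $\xi$, the Reeb orbit through $gH$ is $t\mapsto g\exp(t\xi)H$. If $\f h=0$, then $\f g$ is a {\em contact Lie algebra} and $\xi$ is its {\em Reeb vector}.

\begin{definition}
A compact locally homogeneous contact manifold is a quotient $M=\Gamma\backslash G/H$, with the form induced by an invariant contact form $\eta$, where $G$ and $H$ are as above and $\Gamma$ is a uniform lattice of $G$ acting freely on $G/H$.
\end{definition}

Up to a finite covering, this includes every compact contact metric manifold whose universal covering is homogeneous.

\begin{lemma}\label{abelian}
Let $V$ be an abelian ideal of $\f g$, $\eta\in\f g^*$ and $v=\eta|_V$.
\begin{itemize}
\item[i)] If $\eta$ is a contact form on $G/H$, then $V\cap\f h=0$ and $V^*=\f gv+\R v$.
\item[ii)] Suppose that $v\neq0$ and $V^*=\f gv\oplus\R v$. Then $\eta$ is a contact form on $\f g$ if and only if $d\eta$ induces a symplectic form on $\f g_v/V$.
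\end{itemize}
\end{lemma}
\Proof The annihilator of $\f gv$ in $V$ is $V\cap\f g_\eta$.

i) An element of $V\cap\f h$ is $ad$-nilpotent and $ad$-semisimple. Hence it is central, and so it is zero. By (\ref{contact}), $V\cap\f h$ is the annihilator of $\f gv+\R v$.

ii) The orthogonal of $V$ for $d\eta$ is $\f g_v$, and the kernel of $d\eta$ on $\f g_v$ is $V+\f g_\eta$. The induced form is therefore symplectic if and only if $\f g_\eta\subset V$. By hypothesis, $V\cap\f g_\eta$ is a line on which $\eta\neq0$.\QED

\subsection{Lattices and algebraic groups}

We will use the following known results. In (R1) and (R2), $\Gamma$ is a uniform lattice of a connected Lie group $G$. Recall that $G$ is then unimodular.

\begin{itemize}
\item[(R1)] Suppose that $G$ has no nontrivial compact connected normal subgroup. Then $\Gamma$ meets the nilradical of $G$, and the center of the nilradical, in lattices \cite{Mo,Ge}. If moreover $G$ is semisimple, $\Gamma$ contains a subgroup of finite index of the center of $G$ \cite{Rag}.

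\item[(R2)] For every finite-dimensional real representation $\rho$ of $G$, the Zariski closure of $\rho(\Gamma)$ contains a cocompact normal algebraic subgroup of the Zariski closure of $\rho(G)$. This is the general form of Borel's density theorem \cite{Da,Mo}.

\item[(R3)] A connected reductive $\Q$-group $Q$ is {\em anisotropic} if it contains no nontrivial $\Q$-split torus. In this case $Q(\R)/Q(\Z)$ is compact \cite{PR}.

\item[(R4)] If a reductive real algebraic group has a closed orbit through a real vector, the complex orbit of this vector is closed \cite{Bi}. The stabilizer of a point of a closed orbit is reductive (Matsushima's criterion).

\item[(R5)] Let a semisimple $\Q$-group act irreducibly on a $\Q$-vector space. The complex irreducible constituents are conjugate under ${\rm Aut}(\C)$, and each of them has multiplicity $\mu$, the degree of the commuting division algebra. The Brauer class of this algebra depends homomorphically on the central character of a constituent \cite{Ti}. Since index and exponent agree over number fields \cite{PR}, $\mu$ divides the order of this character.

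\item[(R6)] If a connected linear group is transitive on $\R^d-\{0\}$ and has a noncompact simple factor locally isomorphic to $SL(m,\K)$, with $\K=\R,\C$ or $\HH$, then this factor acts on $\R^d$ as on $\K^m$, up to an automorphism \cite{Kr}.
\end{itemize}

\section{Compact locally homogeneous contact manifolds}

First, we attach a rational module to a lattice. Suppose that $G$ is not semisimple and has no nontrivial compact connected normal subgroup. Its nilradical is then nontrivial and simply connected. By (R1), there is a nonzero ideal $V$ of $\f g$, central in the nilradical, such that
$$V_\Z=\{X\in V:\exp X\in\Gamma\}$$
is a lattice of $V$. We choose $V$ minimal with these properties and put $V_\Q=V_\Z\otimes\Q$. Let $\rho$ be the adjoint action on $V$, $L$ the Zariski closure of $\rho(G)$, and $Q$ the identity component of the Zariski closure of $\rho(\Gamma)$. The group $Q$ is defined over $\Q$. In general $L$ is not, and $Q$ need not be normal in $L$.

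\begin{proposition}\label{module}
The groups $L$ and $Q$ are reductive, $[\f l,\f l]$ is the image of a Levi subalgebra of $\f g$, and $\f q\supset\f s_{nc}\oplus\f a$. Moreover, $Q$ is anisotropic, and the rational vectors of $V$ and $V^*$ have closed $L_\C$-orbits.
\end{proposition}
\Proof The bracket of $\f g$ with its radical lies in the nilradical, which acts trivially on $V$. So $L$ is the product of the Zariski closure of the image of a Levi subgroup, a central torus and a central unipotent group $U$. By (R2), $Q$ contains $U$, the split part of the torus and the noncompact simple factors. Hence $U$ is the unipotent radical of $Q$, and $V^U$ is a nonzero rational ideal. Minimality gives $U=1$.

A character of $Q$ defined over $\Q$ takes the values $\pm1$ on the dense subgroup $Q\cap\rho(\Gamma)$, so it is trivial. A nontrivial $\Q$-split torus of $[Q,Q]$ would give a one-parameter subgroup of $\rho(G)$ contracting a nonzero vector of $V_\Z$. This is impossible, because $\rho(G)$ is the product of a compact set and $\rho(\Gamma)$. Thus $Q$ is anisotropic.

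By (R2) and (R3), $L(\R)$ is the product of a compact set and $Q(\Z)$. The real orbits of rational vectors are therefore closed, and (R4) applies.\QED

Next, we combine this with Lemma \ref{abelian} i).

\begin{proposition}\label{preh}
Let $V\neq0$ and let $L\subset GL(V)$ be a connected reductive real algebraic group whose closed complex orbits are Zariski dense in $V^*_\C$. Suppose that $\f g$ acts through $\f l$ and that $V^*=\f gv+\R v$.
\begin{itemize}
\item[i)] The invariants of $L$ on $V^*$ (respectively, on $V$) are the polynomials in one real homogeneous polynomial $P^*$ (respectively, $P$) of positive degree. Every nonzero complex level set of $P^*$ or $P$ is a single orbit.
\item[ii)] $P^*(v)\neq0$, and $\f gv=\f lv$ is a hyperplane not containing $v$.
\item[iii)] The vector $\xi\in V$ which annihilates $\f gv$ and has $v(\xi)=1$ satisfies $P(\xi)\neq0$, $\f l_\xi=\f l_v$ and $V=\f g\xi\oplus\R\xi$.
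\end{itemize}
\end{proposition}
\Proof There are nonzero closed orbits, so there are nonconstant invariants. Since $\C^*L_\C v$ is dense, the invariants on $V^*$ form a normal graded ring of dimension one, that is, a ring $\C[P^*]$, and $P^*(v)\neq0$. The differential $dP^*(v)$ annihilates $\f lv$ and does not annihilate $v$. This proves ii).

The open set $\C^*L_\C v$ meets a closed orbit, so all the $L_\C$-orbits in it are closed. Each nonzero level set contains one of them, and this closed orbit lies in the closure of every other orbit of the level set. As it has maximal dimension, there is no other orbit.

Choose a Hermitian product invariant under a compact form of $L_\C$. It gives an antilinear bijection $V^*_\C\to V_\C$ which takes orbits to orbits, and i) follows for $V$. If $v_0$ has minimal norm in $L_\C v$, its image annihilates $\f l_\C v_0$, so it is proportional to $dP^*(v_0)$. Hence the equivariant map $dP^*$ sends $L_\C v$ onto an orbit of the same dimension on which $P\neq0$. Since $\xi$ is a multiple of $dP^*(v)$ and $\f l$ is the sum of $\f l_v$ and the image of $\f g$, we obtain iii).\QED

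We will say that a vector is {\em generic} if $P$ (or $P^*$) does not vanish on it. A nonzero vector with closed orbit is generic.

\begin{theorem}\label{trichotomy}
Let $M=\Gamma\backslash G/H$ be a compact locally homogeneous contact manifold. Then one of the following holds.
\begin{itemize}
\item[i)] The Reeb flow is periodic. Thus $M$ is a circle orbibundle over a locally homogeneous symplectic orbifold.
\item[ii)] $\f g$ is simple of real rank one and, up to a constant factor in $\eta$, $M$ finitely covers the unit tangent bundle of a compact locally symmetric orbifold of rank one, with its canonical contact form.
\item[iii)] There is an abelian ideal $V$ with $\dim V\geq2$ such that $\Gamma$ meets $\exp V$ in a lattice and $\xi$ can be chosen in $V$. The Reeb flow is linear, with frequency $Ad_g\xi$, on the immersed torus $\Gamma\exp(V)gH$, and the map $G\to\Sph(V)$ given by this frequency is a submersion.
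\end{itemize}
\end{theorem}
\Proof We distinguish three cases.

{\em a) $G$ has a compact connected normal subgroup $C\neq1$.} We may assume that $C$ is a central torus or is semisimple. In both cases, the vector $Y\in\f c$ dual to $\eta|_{\f c}$ for an invariant scalar product lies in $\f g_\eta$. It is nonzero, since otherwise $\f c\subset\f h$. So $\f g_\eta=\f h\oplus\R Y$, and the identity component $G_\eta^0$ of the stabilizer of $\eta$ is a closed subgroup of the compact group $CH$. Then $G^0_\eta/H^0$ is a circle, and i) holds.

{\em b) $G$ is semisimple without compact factors.} Write $\eta=B(Y,\cdot)$, where $B$ is the Killing form. Let $Y_e,Y_h,Y_n$ be the elliptic, hyperbolic and nilpotent parts of $Y$. They lie in $\f g_\eta$, and
$$\eta(Y_e)=B(Y_e,Y_e),\qquad\eta(Y_h)=B(Y_h,Y_h),\qquad\eta(Y_n)=0.$$
Hence $Y_n$ and $\eta(Y_h)Y_e-\eta(Y_e)Y_h$ belong to $\f h$, whose elements are elliptic. It follows that $Y$ is elliptic or hyperbolic.

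If $Y$ is elliptic, $Ad(G^0_\eta)$ is compact, and (R1) gives i). If $Y$ is hyperbolic, a maximal split abelian subalgebra containing $Y$ lies in $\f g_\eta$ and meets $\f h$ trivially, so it is a line. Then $\f g$ is simple of real rank one, $\f h$ is the compact part of the centralizer of $Y$, and ii) holds.

{\em c) The remaining case.} By Lemma \ref{abelian} and Proposition \ref{module}, we can apply Proposition \ref{preh} to $v=\eta|_V$. The vector $\xi\in V$ which it provides satisfies (\ref{contact}), and $g\exp(t\xi)=\exp(t\,Ad_g\xi)g$. If $\dim V=1$, then $L$ is trivial, because it preserves $P$, and i) holds. Otherwise $V=\f g\xi\oplus\R\xi$ gives iii).\QED

\begin{corollary}
The closed Reeb orbits of a compact locally homogeneous contact manifold are dense.
\end{corollary}
\Proof In case ii) the flow is Anosov and preserves a volume. In case iii), the elements $g$ for which $Ad_g\xi$ spans a rational ray are dense in $G$.\QED

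\section{Anisotropic modules and division algebras}

Let $V_\Q\neq0$ be a finite-dimensional $\Q$-vector space and $V=V_\Q\otimes\R$. Let $L\subset GL(V)$ be a connected reductive real algebraic group. We use the notation (\ref{dec}) and put $\f s=[\f l,\f l]$.

\begin{definition}
We say that $(V,L)$ is admissible if:
\begin{itemize}
\item[(A1)] $L$ contains a connected reductive anisotropic $\Q$-group $Q$ with $\f q\supset\f s_{nc}\oplus\f a$.
\item[(A2)] There is a homogeneous invariant $P$ of positive degree such that the set $\{P\neq0\}$ of generic vectors is one orbit of $\C^*L_\C$ and contains $V_\Q-\{0\}$.
\item[(A3)] The stabilizer in $\f s_\C$ of a generic vector is zero.
\end{itemize}
\end{definition}

Let $V=\bigoplus_{\tau\in T}V_\tau$ be the isotypic decomposition under $S_{nc}A$. It is invariant under $L$. Denote by $e_\tau$ the projections and put $\Sph=\prod_\tau\Sph(V_\tau)$. The group $\R_+A$ acts trivially on $\Sph$, so $S_{nc}K$ has an open orbit on $\Sph$. The aim of this Section is to prove

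\begin{theorem}\label{division}
Let $(V,L)$ be admissible.
\begin{itemize}
\item[i)] If $\f s_{nc}\neq0$, then $V_\Q$ can be identified with a division algebra $D$ over $\Q$ in such a way that $\f s=[D_\R,D_\R]$, acting by left multiplication on $D_\R=D\otimes_\Q\R$.
\item[ii)] If $\f s_{nc}=0$, then $\f a\oplus\R\,Id$ is spanned by the $e_\tau$, and each $V_\tau$ has dimension $1$, $2$ or $4$. If these dimensions occur $a$, $b$ and $c$ times, then $ac=0$ and $\f s\cong\f{su}(2)^c$.
\end{itemize}
\end{theorem}

\subsection{Consequences of the rational structure}

For each simple ideal $\f s_i$ of $(\f s_{nc})_\C$, put $s_i=\dim\f s_i$ and $V^i=\f s_iV_\C$. Note that $\f s_i$ is an ideal of both $\f l_\C$ and $\f q_\C$.

\begin{lemma}\label{half}
Either $V_\Q$ can be identified with a noncommutative division algebra $D$ so that $[D_\R,D_\R]$, acting on the left, is an ideal of $\f q$, or
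\begin{equation}\label{big}
\dim V^i\geq2s_i+2\quad\mbox{for all }i.
\end{equation}
\end{lemma}
\Proof Fix one of the ideals, say $\f s_1$, of dimension $s$. Let $\f q_1$ be the sum of its conjugates under ${\rm Aut}(\C)$, and let $f$ be their number. Let $V_0$ be a rational irreducible $\f q_1$-submodule. It contains generic vectors, so $P$ is not constant on it, and (A3) gives $fs<\dim V_0$. Each complex constituent of $V_0$ is acted on nontrivially by the same number $k\geq1$ of conjugates of $\f s_1$. Putting $V_0^1=\f s_1(V_0)_\C$, we have $k\dim V_0=f\dim V_0^1$. Therefore
\begin{equation}\label{ks}
\dim V_0^1>ks.
\end{equation}

Suppose that $k\geq2$ for some $V_0$. Then $\dim V^1\geq2s+2$, unless $k=2$ and $\dim V_0^1=2s+1$. A nontrivial $\f s_1$-module has dimension at least $\sqrt{s+1}$. So in this last case $V_0^1$ is a single irreducible module $U\otimes U'$ for two conjugate ideals. An automorphism of $\C$ taking the first ideal to the second preserves $V^1_0$, whence $\dim U=\dim U'$. This contradicts Lemma \ref{table} i).

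We may now assume that $k=1$ for all $V_0$. Then $V_\C$ is the direct sum of the conjugates of $V^1$. Let $B\subset{\rm End}(V_\Q)$ be the semisimple associative algebra generated by the rational points of $\f q_1$, and let $B^1\subset{\rm End}(V^1)$ be the algebra generated by $\f s_1$. For rational $x$ we have $\dim_\Q Bx=f\dim_\C B^1x$. The right-hand side is constant on generic vectors, since $L_\C$ normalizes $B^1$. By (A2), all nonzero cyclic $B$-submodules of $V_\Q$ have the same dimension, so they are all simple. It follows that $B=M_r(D)$ for a division algebra $D$, that $V_\Q$ is the sum of $j$ copies of the simple module, and that $r=1$ or $j=1$.

Let $\mu$ be the degree of $D$ and $U$ a constituent of $V^1$, of dimension $u=r\mu$. Let $d$ be the number of nonisomorphic constituents of $V^1$. They are obtained from $U$ by diagram automorphisms, and $\dim V^1=jd\mu u$. By (R5), $\mu$ divides the order $z$ of the central character of $U$.

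If $r=1$, then $u$ divides $z$. This happens only for the standard module of $\f{sl}(u,\C)$ and its dual. Hence $\dim V^1=jd(s+1)$. Either $jd\geq2$, or $V_\Q=D$ and $\f q_1$ is the commutator algebra of $D$, as required.

If $r\geq2$, then $j=1$. The product of the group of $\f s_1$ with its commutant $GL(\mu,\C)^d$ has a dense orbit on $V^1$. Together with (\ref{ks}), this gives
\begin{equation}\label{ineq}
\mu\,|\,z,\qquad2\mu\leq u,\qquad d\mu(u-\mu)\leq s<d\mu u.
\end{equation}
By (A3) and Lemma \ref{table} ii), $\f s_1=\f{sl}(2,\C)$, $U=S^3\C^2$ and $\mu=1$. But $Q$ is anisotropic, so $\f q_1$ comes from a quaternion division algebra over a number field. As $S^3\C^2$ and $\C^2$ have the same central character, (R5) gives $\mu=2$, a contradiction.\QED

\begin{lemma}\label{two}
If $\f a\oplus\R\,Id$ is spanned by the $e_\tau$, then $\dim V_{\tau'}\leq2\dim V_\tau$ for all $\tau,\tau'\in T$.
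\end{lemma}
\Proof The center $\f t$ of $\f q\oplus\R\,Id$ is defined over $\Q$, and its elements with real eigenvalues form $\f a\oplus\R\,Id$. The conjugates of $e_\tau$ under ${\rm Aut}(\C)$ are commuting idempotents of $\f t_\C$, of rank $\dim V_\tau$. The sum of their images is defined over $\Q$, so it contains a generic vector. Hence some conjugate $e$ satisfies $e_{\tau'}e\neq0$.

Now $e+\bar e\in\f t$ has real eigenvalues, so it is a scalar on $V_{\tau'}$. This scalar is positive, and the rank of $e+\bar e$ is at most $2\dim V_\tau$.\QED

\subsection{A dimension count}

Let $J$ be a set of simple ideals of $\f s_{nc}$ and $S_J$ the connected group which they generate. Let $T_J$ be the set of $\tau$ such that $S_J$ acts nontrivially on $V_\tau$, and put $\Sph_J=\prod_{\tau\in T_J}\Sph(V_\tau)$. For $\tau\in T_J$, the $S_J$-module $V_\tau$ is isotypic. So
\begin{equation}\label{mat}
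V_\tau=M_{m\times p}(\K),\qquad\K=\R,\C\mbox{ or }\HH,
\end{equation}
where $S_J$ acts on the left and its commutant is $M_p(\K)$, acting on the right. We have $m\geq2$, since $S_J$ has no compact factors. In a suitable basis, a compact subgroup of $L$ commuting with $S_J$ acts through the unitary group $U(p,\K)$.

\begin{lemma}\label{count}
Assume (\ref{big}). Let $J\neq\emptyset$ and let $K'\subset L$ be a compact group commuting with $S_J$, such that $S_JK'$ has an open orbit on $\Sph_J$. Then $p\geq m$ for some $\tau\in T_J$.
\end{lemma}
\Proof Suppose that $p<m$ for all $\tau\in T_J$. The component in $V_\tau$ of a generic vector then generates $V_\tau$ under $S_J$. So every nonzero rational $Q$-submodule contains $V_\tau$, and $V_\Q$ is irreducible. In particular, all the irreducible constituents of $V_\C$ under $Q_\C$ have the same dimension.

By a {\em block} we mean an $S_J$-isotypic component $W^{\oplus n}$ of some $(V_\tau)_\C$, $\tau\in T_J$. There are two blocks in $(V_\tau)_\C$ if $\K=\C$, and one otherwise. Put $w=\dim W$ and $N=nw$. Then $(w,n)=(m,p)$ if $\K\neq\HH$, and $(w,n)=(2m,2p)$ if $\K=\HH$. Define
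$$\kappa=\frac{n(n-1)}2,\qquad\frac{n^2-1}2,\qquad\frac{n(n+1)}2$$
for $\K=\R,\C,\HH$, respectively. From $p<m$ we get $\kappa+1\leq N/2$. The existence of an open orbit implies
$$\dim S_J\geq\sum_{\tau\in T_J}\big(\dim V_\tau-1-\dim U(p,\K)\big)=\sum_{\rm blocks}(N-1-\kappa).$$

Write $W=U_1\otimes\dots\otimes U_q$, where $U_i$ is a nontrivial irreducible $\f s_i$-module of dimension $u_i$, and set
$$t_i=\frac{s_iN}{\dim V^i},\qquad\varepsilon=t_1+\dots+t_q+\kappa+1-N.$$
The sum of the numbers $t_i$ over the blocks on which $\f s_i$ acts is $s_i$. Therefore
\begin{equation}\label{sum}
\sum_{\rm blocks}\varepsilon\geq0.
\end{equation}
From (\ref{big}) we have
\begin{equation}\label{ti}
t_i\leq s_i\leq u_i^2-1,\qquad t_i\leq\frac N2\Big(1-\frac1{u_i^2}\Big).
\end{equation}
Call $\f s_i$ {\em private} if it acts on only one block. In that case $t_i=s_i$. Otherwise $V^i$ contains a further $Q_\C$-constituent, of dimension at least $w$, and
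\begin{equation}\label{shared}
t_i\leq\frac n{n+1}\,s_i.
\end{equation}

If $q=1$, then $\varepsilon<0$. If $q=2$ and $n=1$, then $\kappa=0$ and
$$\varepsilon\leq1-\frac12\Big(\frac{u_1}{u_2}+\frac{u_2}{u_1}\Big)\leq0.$$
Here $\varepsilon=0$ requires $u_1=u_2=u$, $\f s_i=\f{sl}(u,\C)$ and $\dim V^i=2u^2$ for $i=1,2$.

We claim that $\varepsilon<0$ for all other blocks. Suppose that $\varepsilon\geq0$. Form the list $u_1,\dots,u_q$, and add $n$ to it if $n\geq2$. It has at least three entries, with product $N$. Attach $t_i$ to $u_i$ and $\kappa$ to $n$. The number attached to an entry $h$ is at most $h^2-1$ and is less than $N/2$. By Lemma \ref{numbers}, the list is $(3,2,2)$ or $(h,h,2)$, up to order. Observe also that $\K\neq\HH$ if $q=2$ and $w\leq6$, because $S_J$ has no factor $SU(2)$.

Consider the list $(3,2,2)$. If $n=1$ or $n=3$, the number attached to $3$ is at most $4$. (For $n=1$, use (\ref{shared}), $t_i<6$ and $s_i\in\{3,8\}$.) So $\varepsilon\leq4+3+3+1-12<0$. If $n=2$, then $\varepsilon<6+3+\frac32+1-12<0$.

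Consider the list $(h,h,2)$. Call the {\em defect} of an entry $h'$ the difference between $h'^2-1$ and the number attached to it. The condition $\varepsilon\geq0$ says that the defects add up to at most $2$.
\begin{itemize}
\item An entry $n\geq3$ has defect at least $4$. So $n\leq2$.
\item If $h\geq3$, then (\ref{shared}) shows that the two ideals belonging to the entries $h$ are private. They are equal to $\f{sl}(h,\C)$, whose proper simple subalgebras have codimension greater than $2$.
\item If $h=2$ and $n=1$, an ideal which is not private has defect at least $3/2$. So two of the three ideals are private.
\item If $h=2$ and $n=2$, the entry $n$ has defect at least $3/2$, and an ideal which is not private has defect at least $1$. So both ideals are private.
\end{itemize}
In every case an ideal $\f{sl}(h,\C)\oplus\f{sl}(h,\C)$ acts only on a pair of $h\times h$ matrices. A generic pair has a stabilizer of dimension $h-1$, contrary to (A3). This proves the claim.

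By (\ref{sum}), all blocks have $\varepsilon=0$. So the simple ideals of the complexified Lie algebra of $S_J$ are the vertices of a graph whose edges are the blocks $\C^u\otimes\C^u$, and each vertex lies on two edges. The stabilizer of an invertible matrix in a block is the graph of an isomorphism between its two ideals. Composing these isomorphisms along a cycle, we obtain an automorphism of $\f{sl}(u,\C)$. Every such automorphism has a nonzero fixed vector, and this vector gives a nonzero element of the generic stabilizer. Again (A3) is contradicted.\QED

\subsection{Proof of Theorem \ref{division}}

{\em a) The case $\f s_{nc}=0$.} The compact group $K$ is transitive on a component of $\Sph$. Its generic orbits in $V$ have codimension $|T|$, so $\f a\oplus\R\,Id$ is spanned by the $e_\tau$. Lemma \ref{spheres} gives the dimensions and the algebra $\f s$, and Lemma \ref{two} gives $ac=0$.

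{\em b) The first alternative of Lemma \ref{half}.} Write $D_\R=V'\oplus V''$, where $V''=\HH^c$ is the sum of the simple factors isomorphic to $\HH$. Then $[D_\R,D_\R]=\f s'\oplus\f{su}(2)^c$, where $\f s'=[V',V']$ is a sum of noncompact simple ideals of $\f q$, and so of $\f l$. Let $\f s=\f s'\oplus\f s''$.

The ideal $\f s''$ commutes with $\f s'$. It therefore preserves $V''$ and acts on $V'$ through right multiplications by elements $y\in[V',V']$. For invertible $x\in V'$ we have $xy=(xyx^{-1})x$. So the action of $\f s''$ on $x$ can be cancelled by that of $\f s'$, and (A3) implies that $\f s''$ has zero generic stabilizer on $V''$.

A noncompact simple ideal of $\f s''$ would commute with $\f{su}(2)^c$ and would act trivially on $V''$. Hence $\f s''=[\f k,\f k]$. Lemma \ref{spheres}, applied to the $V_\tau$ contained in $V''$, gives $\dim\f s''\leq3c$. We conclude that $\f s=[D_\R,D_\R]$.

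{\em c) The case in which $\f s_{nc}\neq0$ and (\ref{big}) holds.} We will show that this case is impossible. Fix a generic $x\in V$, with image $\bar x\in\Sph$. We remove the simple ideals of $\f s_{nc}$ one at a time. At each stage we have the set $J$ of remaining ideals, a compact connected group $K_J\subset L$ commuting with $S_J$, and a compact $K_J$-invariant submanifold $Z_J\subset\prod_{\tau\notin T_J}\Sph(V_\tau)$, such that
\begin{itemize}
\item[$(*)$] $S_JK_J\bar x$ is open in $\Sph_J\times Z_J$, and $S_JK_J$ contains the stabilizer of $\bar x$ in $S_{nc}K$.
\end{itemize}
At the beginning, $K_J=K$ and $Z_J$ is the whole product.

Suppose that $J\neq\emptyset$. Lemma \ref{count} gives $\tau_0\in T_J$ with $p\geq m$ in (\ref{mat}). Consider the Gram map $y\mapsto\R_+yy^*$ on the rays of rank $m$ in $V_{\tau_0}$. It is an $S_J$-equivariant and $K_J$-invariant submersion, with compact fibers, onto the symmetric space of $SL(m,\K)$. So $S_J$ has an open orbit in this space and, acting by isometries, it is transitive. A semisimple subalgebra is stable under some Cartan involution. Thus the Lie algebra of the image of $S_J$ contains the noncompact part of a Cartan decomposition, and this image is $SL(m,\K)$.

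In particular, exactly one ideal $\nu\in J$ acts on $V_{\tau_0}$. Let $S_\nu$ be its group and $K_\nu\subset S_\nu$ the maximal compact subgroup fixing the Gram image of $x_{\tau_0}$. We remove $\nu$ from $J$ and replace $K_J$ by $K_JK_\nu$. We multiply $Z_J$ by the fiber of the Gram map through $\bar x_{\tau_0}$, and by the spheres $\Sph(V_\tau)$ for the other indices $\tau$ which leave $T_J$. Condition $(*)$ is preserved, because we have passed to a fiber of an equivariant submersion onto a homogeneous space.

On reaching $J=\emptyset$, we see that the stabilizer of $\bar x$ in $S_{nc}K$ is compact, so it fixes $x$. The orbit $S_{nc}Kx$ then has codimension $|T|$ in $V$. As in a), $\f a\oplus\R\,Id$ is spanned by the $e_\tau$, and Lemma \ref{two} applies.

Now we return to the last nonempty stage, $J=\{\nu\}$, and show that $T_J=\{\tau_0\}$. For each other $\tau\in T_J$, consider the connected manifold of rays of Gram matrices of the elements of maximal rank in $V_\tau$. The group $K_\nu$ has an open orbit on the product of these manifolds, so it is transitive. The manifolds are thus compact, which forces the Gram matrices to have rank one. Hence $V_\tau$ is irreducible under $S_\nu$, and $S_\nu$ is transitive on its projective space over the commuting field. By (R6), $V_\tau$ is $\K^m$ or its dual.

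There is at most one such $\tau$, since $K_\nu$ is not transitive on pairs of lines. If there is one, (\ref{big}) gives $p+1\geq2m$. Then $\dim V_{\tau_0}=p\dim V_\tau\geq3\dim V_\tau$, contrary to Lemma \ref{two}.

Therefore $T_J=\{\tau_0\}$, and (\ref{big}) gives $p\geq2m\geq4$. The group $S_\nu=SL(m,\K)$ acts freely on the rays of rank $m$, with quotient
$$Y=C(p)/\big(C(m)\times C(p-m)\big),$$
where $C=SO,SU,Sp$ for $\K=\R,\C,\HH$. By the homotopy sequence, $\pi_2(Y)$ is infinite if $\K=\R$ and $m=2$, and $\pi_4(Y)$ is infinite in all other cases.

On the other hand, by $(*)$, $K_J$ is transitive on the product of $Y$ with a component $Z$ of $Z_J$. Let $F$ be the stabilizer of the image of $\bar x$. An element of $F\cap[K_J,K_J]$, multiplied by an element of $S_\nu$, fixes $\bar x$, and so it fixes $x$. By (A3), $F\cap[K_J,K_J]$ is finite. Then $F^0$ is a torus and $\pi_1(F^0)\to\pi_1(K_J)$ is injective. It follows that $Y\times Z=K_J/F$ has finite $\pi_2$ and $\pi_4$, a contradiction.\QED

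\section{Examples}

\subsection{Contact Lie groups from division algebras}\label{exD}

Let $D$ be a finite-dimensional division algebra over $\Q$ and $\mathcal O$ an order of $D$. Let $\Tr$ be the trace of the regular representation of $D_\R$ over $\R$, and let $D^1$ be the identity component of the group of elements of determinant one. For $k\geq0$, consider the group $G_{D,k}$ of matrices
$$\begin{pmatrix}g&x&z\\0&I_k&y\\0&0&1\end{pmatrix},\qquad g\in D^1,\quad x,y\in D_\R^k,\quad z\in D_\R .$$
The norm one group of $D$ is anisotropic. By (R3), the matrices with entries in $\mathcal O$ form a uniform lattice of $G_{D,k}$.

On the Lie algebra, put $\eta=\Tr z$, and let $V\cong D_\R$ be the ideal given by the entry $z$. The Lie algebra of $D^1$ is the kernel of $\Tr$, so $V^*=\f gv\oplus\R v$. Moreover, $\f g_v/V$ is the abelian algebra $D_\R^{2k}$, on which $d\eta$ is $-\Tr(xy'-x'y)$. By Lemma \ref{abelian}, $\eta$ is a contact form. Its Reeb vector is a multiple of $1\in V$ and generates $V$ as an ideal. The Levi factor is $[D_\R,D_\R]$.

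For $D=\Q$, we recover the Heisenberg groups. For a totally real number field and $k=0$, we recover the solvmanifolds of \cite{MNW}.

\subsection{A family with compact Levi factor}\label{exC}

Let $E$ be a number field with $b$ real and $c$ complex places, and put $V=E^2\otimes_\Q\R=(\R^2)^b\oplus(\C^2)^c$. Choose $b+c-1$ independent totally positive units, and let $\f u\subset E\otimes\R$ be the real span of a choice of their logarithms. The group
$$G=\big(\f u\times SO(2)^b\times SU(2)^c\big)\ltimes V$$
contains the uniform lattice $\Z^{b+c-1}\ltimes\mathcal O_E^2$.

If $v\in V^*$ is nonzero on every summand, then $V^*=\f gv\oplus\R v$ and $\f g_v=V$. By Lemma \ref{abelian}, every extension of $v$ is a contact form. Its Reeb vector again generates $V$.

\section{Contact Lie groups with compact quotients}

Now we can prove the main result.

\begin{theorem}\label{main}
Let $(\f g,\eta)$ be a contact Lie algebra such that a connected Lie group with Lie algebra $\f g$ has a uniform lattice. Suppose that $\f g$ is not $\f{su}(2)$ or $\f{sl}(2,\R)$. Then the ideal $V$ generated by the Reeb vector is central in the nilradical and does not depend on $\eta$. As a vector space, it can be identified with a semisimple real associative algebra $\mathcal A$ so that:
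\begin{itemize}
\item[i)] The Levi factor $\f s$ of $\f g$ is isomorphic to $[\mathcal A,\mathcal A]$.
\item[ii)] If $\f s$ is not compact, then $\mathcal A=D\otimes_\Q\R$ for a division algebra $D$ over $\Q$, and $\f s$ acts by left multiplication. If $\f s$ is compact or zero, then $\mathcal A=\R^a\oplus\C^b$ or $\mathcal A=\C^b\oplus\HH^c$.
\item[iii)] A form $\eta'\in\f g^*$ is contact if and only if $\eta'|_V=\Tr(x\,\cdot)$ with $x$ invertible in $\mathcal A$.
\item[iv)] For $v=\eta|_V$, the quotient $\f g_v/V$ is a solvable symplectic Lie algebra, of dimension $\dim\f g+1-2\dim\mathcal A$.
\end{itemize}
Conversely, all the algebras $\mathcal A$ in ii) occur.
\end{theorem}
\Proof We may assume that the group $G$ is simply connected. Exact forms of top degree vanish on a unimodular Lie algebra, so a nonzero unimodular Lie algebra has no exact symplectic form.

If $\f g=\f c\oplus\f g'$ with $\f c\neq0$ semisimple, the line $\f g_\eta$ is the sum of the kernels of $d\eta$ on $\f c$ and on $\f g'$. Hence $\f c$ has rank one and $\f g'=0$, which we have excluded. Thus $G$ is not semisimple and has no nontrivial compact connected normal subgroup.

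Take $V$ and $L$ as in Section 3. By Proposition \ref{preh}, the Reeb vector of every contact form lies in $V$ and generates it. By Propositions \ref{module} and \ref{preh}, conditions (A1) and (A2) hold.

Let $\dim\f g=2l+1$. The functions
$$\eta'\mapsto\eta'\wedge(d\eta')^l,\qquad\eta'\mapsto P^*(\eta'|_V)$$
are homogeneous polynomials of positive degree on $\f g^*$. Both are $G$-invariant, the first one because $G$ is unimodular. Since the orbit $\R_+G\eta$ is open, a power of one is a nonzero multiple of a power of the other. Therefore
\begin{equation}\label{iff}
\eta'\mbox{ is contact}\iff\eta'|_V\mbox{ is generic.}
\end{equation}

Next, we show that $\f s_v=0$. By (R4), $\f l_v$ is reductive, and so $\f s_v$ is a reductive algebraic subalgebra of $\f s$. If it is not zero, it contains an element $X\neq0$ which acts semisimply on $\f g$. Extend $v$ by zero on an $X$-invariant complement of $V$. The resulting form $\eta'$ is contact, by (\ref{iff}), and $X\in\f g_{\eta'}$. But $\f g_{\eta'}\subset V$ and $V\cap\f s=0$, a contradiction.

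Thus $\f s$ acts faithfully on $V$, and (A3) holds because $\f l_\xi=\f l_v$. Theorem \ref{division} gives i) and ii). In the compact case, we identify each $V_\tau$ with $\R$, $\C$ or $\HH$.

By (\ref{iff}), to prove iii) we must show that the generic forms on $V$ correspond to the invertible elements. In the compact case, the forms with open $\R_+AK$-orbit are those which are nonzero on every $V_\tau$, as required. In the noncompact case, the center of $\f l$ acts on $V$ by right multiplications. The invertible elements of $\mathcal A_\C\cong V_\C^*$ therefore form an invariant open set. The reduced norm maps this set onto a torus, and its fibers are orbits of $[L_\C,L_\C]$. The group $\C^*L_\C$ acts on the torus by translations with a dense orbit, hence transitively. So the invertible elements form the dense orbit.

A Levi subalgebra of $\f g_v$ is conjugate into $\f s$ by an element of the nilradical, which fixes $v$. Since $\f s_v=0$, the algebra $\f g_v$ is solvable, and Lemma \ref{abelian} gives iv).

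The converse follows from Section 5, since there are number fields of every signature.\QED

\begin{corollary}\label{levi}
A semisimple Lie algebra is the Levi factor of a Lie group with a left invariant contact form and a uniform lattice if and only if it belongs to the list (\ref{list}).
\end{corollary}
\Proof If $D$ has degree $n$ over its center, $D_\R$ is a sum of algebras $M_n(\R)$, $M_n(\C)$ and $M_{n/2}(\HH)$. By the description of the Brauer group of a number field \cite{PR}, every such sum occurs. Finally, $\f{su}(2)=\f{sl}(1,\HH)$.\QED

For example, no exceptional simple algebra can appear, and neither can $\f{su}(3)$, $\f{sp}(4,\R)$ or $\f{sl}(2,\R)\oplus\f{sl}(3,\R)$. Moreover, a nonsolvable example has dimension $3$ or at least $7$, in agreement with \cite{DF}.

We finish with the even-dimensional case. An l.c.s. structure on $\f g$ is {\em exact} if its 2-form is $d\eta-\theta\wedge\eta$, where $\theta\neq0$ is a 1-cocycle and $\eta\in\f g^*$.

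\begin{theorem}
The Levi factors of the Lie groups with a left invariant exact l.c.s. structure and a uniform lattice are exactly the algebras (\ref{list}).
\end{theorem}
\Proof On a unimodular Lie algebra, $d\eta-\theta\wedge\eta$ is nondegenerate if and only if $\eta$ restricts to a contact form on the ideal $\f g'=\ker\theta$. Products of contact groups with $\R$ therefore realize the whole list.

Conversely, let $G$ be simply connected, with such a structure and a uniform lattice. The algebra $\f g'$ is unimodular and contains the Levi factor $\f s$. If it has a nonzero semisimple ideal, it is $\f{su}(2)$ or $\f{sl}(2,\R)$, as above. Otherwise take $V$, $L$ and $Q$ as in Section 3. Since $L$ is reductive, $V=V'\oplus V''$, where $V'=V\cap\f g'$ and $V''$ is central of dimension at most one.

If $V'=0$, we apply Corollary \ref{levi} to $G/\exp V$. If $V'\neq0$, then Proposition \ref{preh} and the proof of $\f s_v=0$ apply to $\f g'$ and $V'$. So if $V''=0$, the pair $(V,L)$ is admissible and Theorem \ref{division} concludes the proof.

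Suppose that both summands are nonzero. By minimality, $V''$ is not rational, so it is not the whole fixed space of $Q$. Hence the fixed space $V_0$ of $S_{nc}A$ in $V'$ is not zero. The group $L$ acts on $V_0$ through a compact group, so every nonzero vector of $V_0$ is generic in $V'$. This forces $V_0=V'$. Then $K$ has an open orbit on $\Sph(V')$, and Lemma \ref{spheres} shows that $\f s$ is zero or $\f{su}(2)$.\QED

\begin{remark}
{\rm
\begin{itemize}
\item[i)] Compactness of the quotient is essential. The group $\C^*\times SL(5,\C)\times SL(4,\C)$ has an open orbit with finite stabilizer on $\wedge^2\C^5\otimes\C^4$ \cite{SK}. So $(\f{sl}(5,\R)\oplus\f{sl}(4,\R))\ltimes(\wedge^2\R^5\otimes\R^4)$ is a contact Lie algebra. Its group has a nonuniform lattice, and its Levi factor is not in (\ref{list}).
\item[ii)] We have not classified the solvable symplectic algebras in Theorem \ref{main} iv). Already for $\mathcal A=\R$ they include all the rational nilpotent symplectic Lie algebras. Nonexact l.c.s. structures are not treated here either.
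\item[iii)] By \cite[Section 5.2]{IM}, each contact algebra $\f g$ of Section 5 gives a generalized Lie bialgebra structure on $\f g\oplus\R$ with both cocycles nonzero.
\end{itemize}}
\end{remark}

\appendix
\vspace{.5cm}
\noindent{\bf\Large Appendixes}

\section{Small representations of simple Lie algebras}

Let $U$ be a nontrivial irreducible module, of dimension $u$, for a complex simple Lie algebra of dimension $s$. Let $z$ be the order of its central character and $\delta$ the number of its conjugates under diagram automorphisms. Up to such automorphisms, the modules with $u\leq s+1$ are the following \cite{SK}.

\begin{center}\small
\begin{tabular}{llllll}
algebra&$U$&$u$&$s$&$z$&$\delta$\\ \hline
any&adjoint&$s$&$s$&$1$&$1$\\
$\f{sl}_2$&$S^3$&$4$&$3$&$2$&$1$\\
$\f{sl}_n$&standard&$n$&$n^2-1$&$n$&$\leq2$\\
$\f{sl}_n$, $n\geq3$&$S^2$&$n(n+1)/2$&$n^2-1$&divides $n$&$2$\\
$\f{sl}_n$, $n\geq5$&$\wedge^2$&$n(n-1)/2$&$n^2-1$&divides $n$&$2$\\
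$\f{sl}_6,\f{sl}_7,\f{sl}_8$&$\wedge^3$&$20,35,56$&$35,48,63$&$2,7,8$&$1,2,2$\\
$\f{so}_n$, $n\geq5$, $n\neq8$&standard&$n$&$n(n-1)/2$&$\leq2$&$1$\\
$\f{so}_8$&standard&$8$&$28$&$2$&$3$\\
$\f{sp}_n$, $n\geq4$&standard&$n$&$n(n+1)/2$&$2$&$1$\\
$\f{sp}_n$, $n\geq6$&$\wedge^2_0$&$n(n-1)/2-1$&$n(n+1)/2$&$1$&$1$\\
$\f{sp}_6$&$\wedge^3_0$&$14$&$21$&$2$&$1$\\
$\f{so}_7,\f{so}_9,\f{so}_{11},\f{so}_{13}$&spin&$8,16,32,64$&$21,36,55,78$&$2$&$1$\\
$\f{so}_{10},\f{so}_{12},\f{so}_{14}$&half-spin&$16,32,64$&$45,66,91$&$4,2,4$&$2$\\
$G_2,F_4,E_6,E_7$&smallest&$7,26,27,56$&$14,52,78,133$&$1,1,3,2$&$1,1,2,1$
\end{tabular}
\end{center}

\begin{lemma}\label{table}
\begin{itemize}
\item[i)] $u^2\neq2s+1$.
\item[ii)] Let $U_1,\dots,U_d$ be distinct conjugates of $U$. Suppose that (\ref{ineq}) holds and that the generic stabilizer on $(U_1\oplus\dots\oplus U_d)^{\oplus\mu}$ is zero. Then the algebra is $\f{sl}_2$, $U=S^3\C^2$ and $\mu=1$.
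\end{itemize}
\end{lemma}
\Proof Each of the conditions $u^2=2s+1$ and (\ref{ineq}) implies $u\leq s+1$. Assertion i) is read from the table. Apart from the case stated in ii), the table gives three types of solutions of (\ref{ineq}) with $d\leq\delta$:
\begin{itemize}
\item The standard module of $\f{sl}_{2\mu}$, with $d=2$ and $\mu\geq2$. The stabilizer of $\mu$ generic vectors and $\mu$ generic covectors is $\f{sl}_\mu$.
\item $\f{so}_8$, with $d=\mu=2$. Two generic vectors have stabilizer $\f{so}_6=\f{sl}_4$, for which a half-spin module is $\C^4\oplus(\C^4)^*$. So the generic stabilizer is $\f{sl}_2$.
\item $E_6$, with $d=1$ and $\mu=3$. The stabilizers of one, two and three generic vectors are $F_4$, $\f{so}_8$ and $\f{sl}_3$.
\end{itemize}
None of these stabilizers is zero.\QED

\section{Two elementary lemmas}

\begin{lemma}\label{numbers}
Let $h_1\geq\dots\geq h_r\geq2$ be integers with product $N$, and $r\geq3$. Suppose that $t_j\leq h_j^2-1$, $t_j<N/2$ and $N\leq1+\sum t_j$. Then $(h_1,\dots,h_r)$ is $(3,2,2)$ or $(h,h,2)$.
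\end{lemma}
\Proof If $h_1\leq3$, the inequality $N\leq1+\sum(h_j^2-1)$ leaves only $(2,2,2)$, $(3,2,2)$ and $(3,3,2)$. Let $h_1\geq4$ and $y=h_3\cdots h_r$. Then
$$\frac{h_1h_2y}2<1+\sum_{j\geq2}(h_j^2-1)<h_2^2+h_2y .$$
Hence $y(h_1-2)<2h_2$, so $y\leq3$ and $r=3$. If $y=3$, then $h_2\geq3$ and $3h_1h_2<2h_2^2+16$, which is impossible. If $y=2$, then $h_2(h_1-h_2)<3$, and so $h_1=h_2$.\QED

\begin{lemma}\label{spheres}
Let a compact connected Lie group $K$ act linearly on $V_1,\dots,V_r$, with an open orbit on $\prod\Sph(V_j)$ on which $[K,K]$ acts locally freely. Then each $V_j$ has dimension $1$, $2$ or $4$, and $[\f k,\f k]\cong\f{su}(2)^c$, where $c$ is the number of $V_j$ of dimension $4$.
\end{lemma}
\Proof The group $[K,K]$ acts trivially on the spheres of dimension at most one. The product $\Sigma$ of the other spheres is simply connected and homogeneous under $K$, hence under $[K,K]$. So $\Sigma$ is diffeomorphic to $[K,K]$. Comparing second homotopy groups, no factor is $S^2$. Comparing third homotopy groups, $[\f k,\f k]$ has $c$ simple ideals.

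Since $[K,K]$ is transitive on $(S^3)^c$ and acts on it through $SO(4)^c$, at least $c$ of these ideals are $\f{su}(2)$. Thus $\dim\Sigma=3c$, and there are no other spheres.\QED

\end{document}
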